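\documentclass{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem*{theo}{Theorem}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{definition}[subsection]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[subsection]{Remark}
\numberwithin{equation}{section}

\newcommand{\A}{{\mathcal A}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cU}{{\mathcal U}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\bA}{{\mathbb A}}
\newcommand{\bP}{{\mathbb P}}
\newcommand{\fp}{{\mathfrak p}}
\newcommand{\bl}{{\boldsymbol{\lambda}}}
\newcommand{\bmu}{{\boldsymbol{\mu}}}
\newcommand{\sfM}{{\sf M}}
\newcommand{\sfF}{{\sf F}}
\newcommand{\e}{\varepsilon}
\newcommand{\p}{\partial}
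\DeclareMathOperator{\res}{res}

\begin{document}

\title[Universality of Gauss-Manin connections for arrangements]
{Universality of Gauss-Manin connections\\ for arrangements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{32S22, 14D05, 33C70, 12H25}

\keywords{hyperplane arrangement, Gauss-Manin connection,
Picard-Fuchs equation, Milnor fiber}

\begin{abstract}
Along a ray of weights, the Gauss-Manin connection of a family of
hyperplane arrangements is a pencil $d+s\Omega$.  We prove that an
irreducible connection is of geometric origin if and only if it is a
subquotient of such a pencil over the field of Laurent series in
$1/s$.  The series which relate the two converge $p$-adically.  It
follows that every irreducible Picard-Fuchs equation over a number
field is, for almost all $p$, a $p$-adic subquotient of the
hypergeometric system of a general position arrangement with weights
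$\pm1/p$.  We also show that Milnor fibers of general position
arrangements over $p$-adic fields contain, up to Tate twist, all
irreducible geometric Galois representations of the residue field,
for $p$ odd.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $\A=\{H_1,\dots,H_n\}$ be an arrangement in affine $\ell$-space,
where $H_i$ is the zero set of a polynomial $f_i$ of degree one whose
coefficients are rational functions on a variety $S$.  Weights
$\bl=(\lambda_1,\dots,\lambda_n)$ determine the multivalued function
$\prod f_i^{\lambda_i}$, and with it a rank one local system on the
complement $\sfM$.  The top cohomology of this local system carries a
Gauss-Manin connection $H(\A,\bl)$ over the function field $K$ of $S$.
This is the system of differential equations for the Aomoto-Gelfand
hypergeometric integrals \cite{AK,OT}.  It was studied on the moduli
space of an arbitrary combinatorial type by Terao \cite{T} and by
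Cohen and Orlik \cite{CO}.  On logarithmic forms it depends linearly
on the weights, a feature which the formal connections of \cite{CO}
make explicit.  If $\bmu$ is an integer vector and $s$ is a variable,
then $H(\A,s\bmu)$ is a pencil $d+s\Omega$, where $\Omega$ is a matrix
of logarithmic forms computed from the Orlik-Solomon algebra.

It is natural to ask which differential equations can be reached from
such simple data.  The Knizhnik-Zamolodchikov equations can \cite{SV},
and so can the rigid local systems on a punctured line \cite{K2}.
Dwork expected that the second order equations of geometric origin
come, apart from elementary cases, from the hypergeometric equation of
Gauss.  Krammer \cite{Kr} disproved this, and Fres\'an, Lam, and Qin
\cite{FLQ} showed that hypergeometric functions of one variable do not
suffice even if all orders are allowed.  Periods of complete
intersections do satisfy hypergeometric systems in the sense of
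Gelfand, Kapranov, and Zelevinsky \cite{AS}, but those systems are
attached to arbitrary polynomials rather than linear ones.  For
arrangements, Mn\"ev's theorem \cite{Mn} shows that the moduli spaces
are as complicated as arbitrary varieties.  We prove a universality
theorem for the connections which live on them.

Section \ref{sec:geom} contains two lemmas on connections of geometric
origin, and Section \ref{sec:pencils} describes the pencil
$d+s\Omega$.  In Section \ref{sec:recip}, we show that every smooth
variety has a dense open subset $X$ defined by equations $g_a=0$ which
are linear in the reciprocals $1/h_j$ of linear polynomials.  Write
$\sum_a w_ag_a=\sum_j a_j(w)/h_j$.  The arrangement we attach to $X$
is the divisor of
\[
\Phi=\prod_j\frac{h_j(x)+a_j(w)}{h_j(x)}.
\]
This function is equal to $1$ on the subspace $w=0$, and its critical
points in that subspace form a copy of $X$.  In Sections \ref{sec:res}
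and \ref{sec:GM}, we expand integrals of $\Phi^s$ along $X$.  This
gives a horizontal surjection from the twisted cohomology of the
arrangement to the middle cohomology of $X$, with coefficients in
power series in $1/s$.  A bound for the denominators shows that the
series converge $p$-adically at $s=1/p$.  In Section \ref{sec:large},
we prove that every connection obtained from a pencil at $s=\infty$ is
of geometric origin.  Section \ref{sec:milnor} gives the analog of the
construction in \'etale cohomology.

Suppose $S$ is defined over $k\subset\C$.  If $k$ is a number field
and $\fp$ is a prime of $k$ above $p$, let $K_\fp$ be the $\fp$-adic
completion of $K$, see Section \ref{sec:GM}.  Our results are the
following.

\begin{theo}
Let $V$ be an irreducible connection over $K$.
\begin{enumerate}
\item The connection $V$ is of geometric origin if and only if there
are an arrangement $\A$ over $K$ and integer weights $\bmu$ such that
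$V\otimes K((1/s))$ is a subquotient of $H(\A,s\bmu)\otimes K((1/s))$.
\item Suppose that $k$ is a number field and $V$ is of geometric
origin.  Then $\A$ and $\bmu$ may be chosen so that $V\otimes K_\fp$
is a subquotient of $H(\A,\bmu/p)\otimes K_\fp$ for almost all $\fp$.
If $\A$ is allowed to depend on $p$, with $\ell$ and $n$ fixed, then
it may be taken in general position, with all $\mu_i=\pm1$.
\end{enumerate}
\end{theo}

\begin{theo}
Let $\kappa$ be a perfect field of odd characteristic $p$.  Up to a
Tate twist, every irreducible Galois representation in the \'etale
cohomology of a smooth variety over $\kappa$ is a subquotient of the
cohomology of the Milnor fiber of a general position arrangement over
a $p$-adic field with residue field $\kappa$.
\end{theo}

We do not prove that $V$ is a subquotient of some $H(\A,\bl)$ over $K$
itself, and we do not know whether this is always so.  In part (1),
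the completion cannot be omitted, see Remark \ref{rem:zero}.

Several ideas in the proofs come from elsewhere.  Expansions for large
weights at isolated critical points appear in Reshetikhin and
Varchenko \cite{RV}, and critical sets of positive dimension are
studied in \cite{CDFV}.  The passage from $\Phi^s$ to an exponential
is a confluence, compare \cite{KHT}.  Kumar \cite{Ku} used a related
limit to approximate arbitrary polynomials by differences of two
products of linear forms.  The use of $\sum w_ag_a$ to compute the
cohomology of $X$ is due to Dwork, see \cite{AS,DMSS}.  Section
\ref{sec:large} is a multiplicative, relative variant of the
description of formal twisted de Rham cohomology by vanishing cycles
\cite{SS}.  Section \ref{sec:milnor} uses the degeneration of Kummer
covers to Artin-Schreier covers \cite{SOS}, which also governs the
reduction of Fermat curves \cite{CM}.

\section{Geometric Connections}\label{sec:geom}

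Let $S$ be a smooth, geometrically connected variety over
$k\subset\C$, and let $K=k(S)$.  The letter $\xi$ always denotes a
$k$-derivation of $K$.  We let $\xi$ act on $K(s)$ and on $K((\e))$
through the coefficients, and we embed the first field in the second
by $s=1/\e$.  A \emph{connection} over one of these fields is a finite
dimensional vector space with operators $\nabla_\xi$ which are
$K$-linear in $\xi$, satisfy the Leibniz rule, and are flat.  If $V$
is a connection over $K$, write $V((\e))=V\otimes_KK((\e))$.

For a smooth variety $Z$ over $K$, let $H^q(Z)$ be its algebraic de
Rham cohomology, with the Gauss-Manin connection.  A connection over
$K$ is \emph{of geometric origin} if each of its irreducible
subquotients is a subquotient of some $H^q(Z)$.  This may be tested
over a finite extension $K'$ of $K$.  Indeed, $V$ embeds in
$V\otimes K'$, and a smooth variety over $K'$ is also one over $K$.

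\begin{lem}\label{lem:lattice}
Let $V$ be an irreducible connection over $K$.  Then $V((\e))$ is
irreducible.  Let $N$ be a connection over $K((\e))$, let
$\omega\in\Omega^1_{K/k}$, and let $\Lambda\subset N$ be a
$K[[\e]]$-lattice which is stable under all the operators
$\nabla_\xi-\e^{-1}\omega(\xi)$.  If $V((\e))$ is a subquotient of
$N$, then $\omega=0$ and $V$ is a subquotient of $\Lambda/\e\Lambda$.
\end{lem}

\begin{proof}
A subconnection of $V((\e))$ meets $V[[\e]]$ in a saturated submodule,
whose reduction is a subconnection of $V$ of the same rank.  This
proves the first assertion.

The lattice $\Lambda$ induces a lattice $\Lambda'$ in $V((\e))$ which
is stable under the same operators, and $\Lambda'/\e\Lambda'$ is a
subquotient of $\Lambda/\e\Lambda$.  If $\omega(\xi)\neq0$ and
$0\neq v\in\Lambda'$, then each application of
$\nabla_\xi-\e^{-1}\omega(\xi)$ lowers the order of $v$ in $\e$ by
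one.  This is impossible in a lattice, so $\omega=0$.  Multiply
$\Lambda'$ by a power of $\e$ so that it lies in $V[[\e]]$ but not in
$\e V[[\e]]$.  Its image in $V$ is a nonzero subconnection, hence all
of $V$.  By Nakayama's lemma, $\Lambda'=V[[\e]]$.
\end{proof}

The next lemma is needed in two settings.  The first is de Rham
cohomology over $K$.  In the second, the ground field $\kappa$ is
perfect of characteristic $p$, and $H^q(Z)$ is the Galois
representation $H^q(Z_{\bar\kappa},\overline\Q_\nu)$, for a prime
$\nu\ne p$.  We say that an irreducible object \emph{occurs} in
another object if it is a subquotient, up to a Tate twist in the
second setting.  Cohomology with compact supports is dual to
cohomology in both cases.

\begin{lem}\label{lem:middle}
Suppose $V$ is irreducible and occurs in the cohomology of a smooth
variety.  Then there is a smooth, connected variety $Y$, of dimension
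$d$ say, such that $V$ occurs in the image of $H^d_c(X)\to H^d(X)$ for
every dense affine open subset $X$ of $Y$.
\end{lem}

\begin{proof}
Let $\cC_e$ be the class of irreducible objects occurring in the
cohomology of smooth projective varieties of dimension at most $e$.
It is closed under duality.  We prove two statements by induction on
$e$.
\begin{enumerate}
\item[(a)] If $X$ is open and dense in a smooth variety $Y$ of
dimension $e$, then the kernel and cokernel of $H^q(Y)\to H^q(X)$ have
all constituents in $\cC_{e-1}$.
\item[(b)] If $Z$ is smooth of dimension $e$, then $H^q(Z)$ has all
constituents in $\cC_e$.
\end{enumerate}
For (a), stratify $Y\setminus X$ by smooth varieties, and use the
Gysin sequences and (b) in lower dimensions.  For (b), resolution of
singularities or de Jong's theorem \cite{dJ} provides a proper,
generically finite surjection $Z'\to Z$ with $Z'$ open in a smooth
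projective variety.  Then $H^q(Z)$ embeds in $H^q(Z')$, and (a)
applies.

Let $d$ be minimal with $V\in\cC_d$.  Choose $Y$ smooth, projective,
and connected of dimension $d$ so that $V$ occurs in some $H^q(Y)$.
By (a) and duality, $V$ does not occur in the kernel or cokernel of
either map $H^q_c(X)\to H^q(Y)\to H^q(X)$.  So it occurs in the image
of the composite.  Since $X$ is affine, $H^q(X)=0$ for $q>d$ and
$H^q_c(X)=0$ for $q<d$.  Thus $q=d$.
\end{proof}

\section{Hypergeometric Pencils}\label{sec:pencils}

An arrangement $\A$ over $K$ is given by pairwise nonproportional
polynomials $f_1,\dots,f_n\in K[u_1,\dots,u_\ell]$ of degree one.
Over a dense open subset of $S$ it is a family of constant
combinatorial type.  Let $\sfM$ be its complement.  The weights
$\lambda_i$ are constants, taken in $k$ or in $k(s)$, and in the
second case we extend scalars to $K(s)$.  For a derivation $\p$ of the
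coordinate ring $\cO(\sfM)$, put
\[
\nabla_\p F=\p F+F\sum_i\lambda_i\frac{\p f_i}{f_i}.
\]
Identify the function $F$ with the form $F\,du_1\cdots du_\ell$.  The
top twisted de Rham cohomology group is then
\begin{equation}\label{eq:top}
H(\A,\bl)=\cO(\sfM)\Big/\sum_i\nabla_{\p/\p u_i}\cO(\sfM).
\end{equation}
The Gauss-Manin connection is induced by the operators $\nabla_\xi$,
where $\xi$ is extended so that it annihilates the coordinates.

Let $A^\bullet$ be the Orlik-Solomon algebra of $\A$ over $\Q$,
generated by the relative forms $d\log f_i$.  For $\bmu\in\Z^n$, put
$a_\bmu=\sum\mu_i\,d\log f_i$.  The following description is well
known in substance, compare \cite{T,CO}.

\begin{prop}\label{prop:pencil}
We have $H(\A,s\bmu)=K(s)\otimes_\Q H^\ell(A^\bullet,a_\bmu)$.  In a
basis of monomials in the $d\log f_i$, the connection is $d+s\Omega$,
where the entries of $\Omega$ are rational linear combinations of
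forms $d\log c$ with $c\in K^*$.
\end{prop}

\begin{proof}
The Orlik-Solomon complex computes twisted de Rham cohomology when no
edge of the projective closure has a positive integer as its total
weight \cite{ESV,STV}.  Here the total weights lie in $s\Z$, which
gives the first assertion.

Now let $d$ be the differential over $k$.  The connection sends the
class of a monomial $\eta$ to that of
$s\sum\mu_i\,d\log f_i\wedge\eta$, taken modulo $\Omega^2_{K/k}$.  Any
$\ell+1$ of the $f_i$ satisfy a relation $\sum_{i\in J}c_if_i=0$ or
$1$, with $J$ nonempty and $c_i\in K^*$.  Hence
$\bigwedge_{i\in J}d\log(c_if_i)=0$.  Multiply by the remaining forms
$d\log f_i$ and expand.  This writes a monomial of degree $\ell+1$,
modulo $\Omega^2_{K/k}$, as a sum of terms
$\pm d\log c_i\wedge\eta'$ with $\eta'$ a monomial of degree $\ell$.
\end{proof}

\begin{rem}\label{rem:zero}
At $s=0$ the pencil is the trivial connection.  Apply Lemma
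\ref{lem:lattice} with $s$ in place of $\e$.  It shows that if $V$ is
irreducible and $V\otimes K(s)$ is a subquotient of $H(\A,s\bmu)$,
then $V$ is trivial.  Other connections appear only after completion
at $s=\infty$.
\end{rem}

\section{Reciprocal Equations}\label{sec:recip}

In this section, the ground field is any perfect field $\kappa$ of
characteristic different from $2$.  The case $\kappa=K$ is included.

\begin{definition}\label{def:recip}
Let $h_1,\dots,h_N\in\kappa[x_1,\dots,x_m]$ be nonzero polynomials of
degree at most one, and let $T\subset\bA^m$ be the set where none of
them vanishes.  Let $g_1,\dots,g_r$ be linear combinations of the
functions $1/h_j$.  We call these data a \emph{reciprocal
presentation} of the subscheme $X=\{g_1=\dots=g_r=0\}$ of $T$ if $X$
is smooth of dimension $m-r$.
\end{definition}

In this case $X$ is affine, and the map $g:T\to\bA^r$ is smooth along
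$X$.

\begin{prop}\label{prop:recip}
Every smooth, connected variety $Y$ has a dense open subset with a
reciprocal presentation.
\end{prop}

\begin{proof}
Let $d=\dim Y$.  Since $\kappa$ is perfect, $Y$ is birational to a
hypersurface $P(t_0,\dots,t_d)=0$, where $P$ is irreducible and
$\p P/\p t_0\notin(P)$.  Choose a multiple $\Delta\notin(P)$ of
$\p P/\p t_0$ so that $\{P=0,\ \Delta\neq0\}$ is isomorphic to an open
subset of $Y$.

Call a sequence $z_1,\dots,z_q$ in $\kappa[t]$ \emph{admissible} if
\[
z_j=\alpha_j(\alpha_j+1)\notin(P),
\]
where $\alpha_j$ is a linear combination of
$1,t_0,\dots,t_d,z_1,\dots,z_{j-1}$.  Let $B$ be the set of
polynomials which are linear combinations of $1$, the $t_i$, and the
terms of some admissible sequence.  Admissible sequences may be
concatenated, so $B$ is a vector space.  Let $b\in B$.  As
$\kappa[t]/(P)$ is a domain, at most two constants $c$ satisfy
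$(b+c)(b+c+1)\in(P)$.  Choosing another $c\in\{0,1,2\}$, we find that
$b^2\in B$.  Since $2bb'=(b+b')^2-b^2-b'^2$, the space $B$ is a ring.
Thus $B=\kappa[t]$.

Choose an admissible sequence which expresses both $P$ and $\Delta$.
Append the term $\alpha(\alpha+1)$ with $\alpha=\pm\Delta$, where the
sign is chosen so that $\alpha+1\notin(P)$.  Repeating this term, we
may assume that the length $q$ of the sequence is at least $d$.  Now
regard the $t_i$ and $z_j$ as independent coordinates on $\bA^m$,
where $m=d+1+q$.  Each $\alpha_j$ becomes a polynomial of degree at
most one.  Let $\alpha_0$ be such a polynomial which represents $P+1$.
Put $r=q+1$ and
\begin{equation}\label{eq:g}
g_j=\frac1{\alpha_j}-\frac1{\alpha_j+1}-\frac1{z_j}
\quad(1\le j\le q),\qquad
g_r=\frac11-\frac1{\alpha_0}.
\end{equation}
Let $h_1,\dots,h_N$ be the $N=3q+2$ denominators in \eqref{eq:g}.  Up
to units on $T$, these functions are $z_j-\alpha_j(\alpha_j+1)$ and
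$\alpha_0-1$.  Eliminating the $z_j$ identifies their zero scheme with
$\{P=0,\ \prod z_j(t)\neq0\}$.  This is a dense open subset of
$\{P=0,\ \Delta\ne0\}$, and it has dimension $d=m-r$.
\end{proof}

Given a reciprocal presentation, introduce variables $v_1,\dots,v_r$,
put $\ell=m+r$, and write
\begin{equation}\label{eq:W}
W=\sum_{a=1}^rv_ag_a(x)=\sum_{j=1}^N\frac{a_j(v)}{h_j(x)},
\end{equation}
where the $a_j$ are linear forms.  For the presentation \eqref{eq:g},
each $a_j$ is a variable or its negative, and $N\geq\ell$.

\section{Residues}\label{sec:res}

Fix a reciprocal presentation of a variety $X$ of dimension $d$ over
$K$.  We recall Dwork's description of $H^d(X)$ in an explicit form,
see \cite{AS,DMSS}, and then bound its denominators.

Let $T^\circ\subset T$ be the set where $g_1\cdots g_r\neq0$.  The
local cohomology module of $\cO(T)$ along $X$ is
\[
\cB=\cO(T^\circ)\Big/\sum_a\cO(T)\Bigl[\prod_{b\neq a}g_b^{-1}\Bigr].
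\]
Its top de Rham cohomology $\cB/\sum_i(\p/\p x_i)\cB$ is the group
$H^{m+r}_X(T)$.  The Gysin isomorphism identifies this connection with
$H^d(X)$.  We obtain a $K$-linear surjection
\[
\res:\cO(T^\circ)\longrightarrow H^m(T^\circ)\longrightarrow H^d(X)
\]
which satisfies $\res(\xi G)=\nabla_\xi\res(G)$.  In multi-index
notation, with $g^{\beta+1}=\prod_ag_a^{\beta_a+1}$, define
$\rho:\cO(T)[v]\to H^d(X)$ by $\rho=\res\circ\tilde\rho$, where
\[
\tilde\rho(bv^\beta)=(-1)^{|\beta|}\,\beta!\,\frac{b}{g^{\beta+1}}
\qquad\text{for }b\in\cO(T).
\]

\begin{lem}\label{lem:dwork}
The map $\rho$ is surjective.  If $\p$ is one of the derivations
$\p/\p x_i$ or $\p/\p v_a$, then
\[
\rho(\p G+G\,\p W)=0\qquad\text{and}\qquad
\rho(\xi G+G\,\xi W)=\nabla_\xi\,\rho(G).
\]
\end{lem}

\begin{proof}
The elements $b/g^{\beta+1}$ span $\cO(T^\circ)$, so $\rho$ is
surjective.  Let $\delta$ be a derivation of $\cO(T)$, extended by
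$\delta v_a=0$.  Differentiating $g^{-\beta-1}$ gives
\[
\delta\tilde\rho(G)=\tilde\rho\Bigl(\delta G+G\sum_av_a\,\delta g_a\Bigr)
=\tilde\rho(\delta G+G\,\delta W).
\]
This proves the formulas for $\p/\p x_i$ and $\xi$.  For
$\p=\p/\p v_a$ and $G=bv^\beta$, we have
$\p G+G\,\p W=\beta_abv^\beta/v_a+g_abv^\beta$.  If $\beta_a\geq1$,
the images of these two terms under $\tilde\rho$ cancel.  If
$\beta_a=0$, the image has no $g_a$ in its denominator, so it vanishes
in $\cB$.
\end{proof}

Suppose now that $k$ is a number field.  Let $R$ be a finitely
generated $\cO_k$-algebra with fraction field $K$ which contains the
coefficients of the $h_j$ and $a_j$.  Say that $G\in\cO(T)[v]$ has
\emph{size at most} $n$ if it is a polynomial of total degree at most
$n$ in the $x_i$, $v_a$, and $1/h_j$, with coefficients in $R$.  The
next lemma is a crude form of a standard estimate for the reduction of
poles, compare \cite{AKR}.

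\begin{lem}\label{lem:denom}
After inverting an element of $R$, there are a finitely generated
$R$-submodule $\Lambda\subset H^d(X)$ and a positive integer $c$ such
that
\[
\bigl((cn+c)!\bigr)^c\,\rho(G)\in\Lambda
\]
for all $n$ and all $G$ of size at most $n$.
\end{lem}

\begin{proof}
Choose a smooth projective compactification of $T^\circ$ with a simple
normal crossing boundary.  After inverting an element of $R$, it
extends to a smooth projective $R$-scheme $\overline T$ with a
relative simple normal crossing divisor $D=D_1+\dots+D_t$, whose
complement is the spectrum of $R[x,1/h_j,1/g_a]$.  For an effective
divisor $E$ supported on $D$, consider the complex
\[
C(E)=\Omega^\bullet_{\overline T/R}(\log D)\otimes\cO(E).
\]
The hypercohomology $H^m(C(0))$ is a finitely generated $R$-module.
Let $\Lambda$ be its image under $H^m(T^\circ)\to H^d(X)$.

Suppose $D_i$ has multiplicity $e\geq1$ in $E$.  In local coordinates
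adapted to $D$, let $y=0$ define $D_i$.  The Lie derivative along
$y\,\p/\p y$ acts on $C(E)/C(E-D_i)$ as multiplication by $-e$, and it
is homotopic to zero by Cartan's formula.  So $e$ annihilates the
cohomology sheaves of this quotient, and $e^{m+1}$ annihilates its
hypercohomology.  Removing one component at a time, we see that
$(n'!)^{t(m+1)}$ annihilates the cokernel of
$H^m(C(0))\to H^m(C(n'D))$.

If $G$ has size at most $n$, then $\tilde\rho(G)$ is a polynomial over
$R$ of degree at most $n+r$ in the $x_i$, $1/h_j$, and $1/g_a$.  Hence
$\tilde\rho(G)\,dx_1\cdots dx_m$ is a global section of top degree of
$C(n'D)$, with $n'=c'(n+1)$ for an integer $c'$ independent of $G$ and
$n$.  Take $c=\max\{c',t(m+1)\}$.
\end{proof}

\section{Gauss-Manin Connections}\label{sec:GM}

We keep the reciprocal presentation of $X$ over $K$.  Let $b_j$ and
$b_j'$ be polynomials of degree at most one in $(x,v)$ with integer
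coefficients.  They will be either zero or generic.  Put
\begin{equation}\label{eq:Phi}
f_j=h_j+\e a_j+\e^2b_j,\qquad f_j'=h_j+\e^2b_j',\qquad
\Phi=\prod_{j=1}^N\frac{f_j}{f_j'}.
\end{equation}
Let $\cO_\e=K[\e,x,v,1/f_j,1/f_j']$.  Expansion in powers of $\e$ maps
this ring to $\cO(T)[v][[\e]]$.  By \eqref{eq:W}, we have
$\Phi=1+\e W+\cdots$.  Hence
\[
U=\exp\bigl(\e^{-1}\log\Phi-W\bigr)
\]
is a well defined element of $1+\e\,\cO(T)[v][[\e]]$.  Applying $\rho$
to each coefficient, define a $K[\e]$-linear map
\[
I:\cO_\e\longrightarrow H^d(X)[[\e]],\qquad
I(F)=\rho(UF)=\sum_{j\geq0}\e^jI_j(F).
\]
For a derivation $\p$, write $D_\p F=\e\,\p F+F\,\p\Phi/\Phi$.  This
is $\e$ times the operator $\nabla_\p$ attached to $\Phi^{1/\e}$.

\begin{prop}\label{prop:I}
If $\p$ is $\p/\p x_i$ or $\p/\p v_a$, then
\[
I(D_\p F)=0\qquad\text{and}\qquad I(D_\xi F)=\e\nabla_\xi I(F).
\]
There are monomials $F_1,\dots,F_h$ in the $x_i$, $v_a$, and $1/f_j'$
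such that the classes $I_0(F_1),\dots,I_0(F_h)$ form a basis of
$H^d(X)$.
\end{prop}

\begin{proof}
Each derivation $\delta$ among $\p$ and $\xi$ satisfies
$\e\,\delta U=U(\delta\Phi/\Phi-\e\,\delta W)$.  Thus
\[
U\,D_\delta F=\e\bigl(\delta(UF)+UF\,\delta W\bigr),
\]
and the formulas follow from Lemma \ref{lem:dwork}.  Since $\rho$ is
surjective, it maps some set of monomials in the $x_i$, $v_a$, and
$1/h_j$ to a basis.  Replace $1/h_j$ by $1/f_j'$ in these monomials to
obtain $F_1,\dots,F_h$.
\end{proof}

Take the presentation \eqref{eq:g}, and suppose $b_j=b_j'=0$.  The
substitution $w=\e v$ removes $\e$ from \eqref{eq:Phi}.  Let $\A_X$ be
the arrangement over $K$, in the coordinates $(x,w)$, which consists
of the distinct hyperplanes among $h_j=0$ and $h_j+a_j(w)=0$.  Let
$\bmu$ record the order of $\Phi$ along each of them.  The hyperplane
$1+w_r=0$ has weight one.  We scale its defining polynomial so that
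$\Phi$ is exactly the product of the defining polynomials raised to
the powers $\mu_i$.

\begin{thm}\label{thm:formal}
There is a surjection of connections
\[
H(\A_X,s\bmu)\otimes_{K(s)}K((\e))\longrightarrow H^d(X)((\e)).
\]
Consequently, for every irreducible connection $V$ of geometric
origin, $V((\e))$ is a subquotient of some
$H(\A,s\bmu)\otimes K((\e))$.
\end{thm}

\begin{proof}
The ring $\cO_\e\otimes_{K[\e]}K((\e))$ is the coordinate ring of the
complement of $\A_X$ over $K((\e))$.  Extend $I$ to it linearly.  By
\eqref{eq:top} and Proposition \ref{prop:I}, this induces a map of
connections, and the classes $I(F_i)$ form a basis of the target.
Given $V$, choose $Y$ by Lemma \ref{lem:middle} and $X\subset Y$ by
Proposition \ref{prop:recip}.
\end{proof}

Now let $k$ be a number field, and let $R$ be as in Lemma
\ref{lem:denom}.  For almost all primes $\fp$ of $k$, the ideal
$\fp R$ is prime, and the localization of $R$ at this ideal is a
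discrete valuation ring.  Let $K_\fp$ be the completion of $K$ for
this valuation, with $|p|=1/p$.  Another choice of $R$ changes $K_\fp$
for finitely many $\fp$ only.  For $K=\Q(\tau)$, it is the completion
for the Gauss norm.  Each $\xi$ is a $K$-multiple of a derivation of
$R$, so it extends continuously to $K_\fp$.  Thus we may speak of
connections over $K_\fp$.

Give $H^d(X)\otimes K_\fp$ the maximum norm in the basis $I_0(F_i)$.

\begin{prop}\label{prop:converge}
For almost all $\fp$, the series $\sum_jp^jI_j(F)$ converges for every
$F\in\cO_\e$, and the sums obtained from $F_1,\dots,F_h$ form a basis
of $H^d(X)\otimes K_\fp$.
\end{prop}

\begin{proof}
Each of $f_i/h_i$ and $f_i'/h_i$ has the form $1+\e y+\e^2y'$, where
$y$ and $y'$ have size at most $2$.  Write
$\log U=\sum_{j\geq1}\e^jq_j$.  The series for the logarithm shows
that $(j+1)!\,q_j$ has size at most $2(j+1)\leq4j$.  The coefficient
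of $\e^j$ in $U$ is a sum of terms $q_{j_1}\cdots q_{j_n}/n!$ with
$j_1+\dots+j_n=j$.  Both $n!$ and $\prod(j_i+1)!$ divide $(2j)!$.  So
after multiplication by $((2j)!)^2$, this coefficient has size at most
$4j$.

By linearity we may assume that $F$ is a monomial in $\e$, $x_i$,
$v_a$, $1/f_i$, and $1/f_i'$.  The coefficient of $\e^j$ in $F$ has
size at most $2j+n_F$ for some integer $n_F$.  Lemma \ref{lem:denom}
now gives
\[
\bigl((2j)!\bigr)^2\bigl((c(4j+n_F+1))!\bigr)^c\,I_j(F)\in\Lambda.
\]
For almost all $\fp$, the module $\Lambda$ lies in the unit ball.
Since $|1/n!|\leq p^{n/(p-1)}$, we obtain
\[
\|p^jI_j(F)\|\leq p^{-j+(c_1j+c_F)/(p-1)},
\]
where $c_1=4+4c^2$ and $c_F=c^2(n_F+1)$.  If $p-1>c_1$, the series
converges for every $F$.  If also $p-1>c_1+c_{F_i}$ for
$1\le i\le h$, then all terms with $j\geq1$ in the series for $F_i$
have norm less than one.  The matrix of these $h$ sums is then
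congruent to the identity modulo $\fp$.
\end{proof}

\begin{thm}\label{thm:padic}
Let $k$ be a number field, and let $V$ be an irreducible connection of
geometric origin over $K$.
\begin{enumerate}
\item For the arrangement $\A_X$ attached to $V$ in Theorem
\ref{thm:formal}, the connection $V\otimes K_\fp$ is a subquotient of
$H(\A_X,\bmu/p)\otimes K_\fp$ for almost all $\fp$.
\item There are $\ell$ and $N$ with the following property.  For
almost all $\fp$, there is a general position arrangement $\A$ of $2N$
hyperplanes in $\bA^\ell$ over $K$ such that $V\otimes K_\fp$ is a
subquotient of $H(\A,\bl)\otimes K_\fp$, where half of the weights are
$1/p$ and the others are $-1/p$.
\end{enumerate}
\end{thm}

\begin{proof}
Make $K_\fp$ a $K[\e]$-algebra by $\e\mapsto p$.  By Proposition
\ref{prop:converge}, summing the series $I(F)$ at $\e=p$ gives a
linear surjection
\[
\cO_\e\otimes_{K[\e]}K_\fp\longrightarrow H^d(X)\otimes K_\fp.
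\]
The source is the coordinate ring of the complement of the hyperplanes
\eqref{eq:Phi} at $\e=p$.  The operators $\nabla_\xi$ on the target
are continuous, so the formulas of Proposition \ref{prop:I} persist.
By \eqref{eq:top}, the connection $H^d(X)\otimes K_\fp$ is therefore a
quotient of the Gauss-Manin connection attached to $\Phi^{1/p}$.
Taking $b_j=b_j'=0$ gives (1).

For (2), choose the $b_j$ and $b_j'$ so that they define $2N$
hyperplanes which, together with the hyperplane at infinity, are in
general position.  Consider the coefficient matrix of the polynomials
$f_j$, $f_j'$, and $1$.  Each maximal minor is a polynomial in $\e$,
and it is nonzero because its leading coefficient is the corresponding
minor for $b_j$, $b_j'$, and $1$.  For almost all $\fp$, the nonzero
coefficients of these polynomials are units at $\fp$.  Then the term
of lowest degree dominates at $\e=p$, so no minor vanishes there.
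\end{proof}

The connection in part (2) is the pullback, by a rational map from
$S$, of the classical hypergeometric system on the space of general
position arrangements \cite{AK}.

\section{Large Weights}\label{sec:large}

We now prove the converse of Theorem \ref{thm:formal}.  We use the
following standard facts about Gauss-Manin connections on a curve.
Let $\Sigma\subset\bP^1(K)$ be a finite set containing $0$ and
$\infty$, let $B=\bP^1\setminus\Sigma$, and let $t$ be the coordinate
on $B$.  Let $\cE$ be a relative de Rham cohomology bundle of a smooth
family over $B$ which has a relative normal crossing compactification.
It has a flat connection over $k$, regular with rational exponents
\cite{K1}.  So it has a unique logarithmic extension $\overline\cE$ to
$\bP^1$ whose residues have their eigenvalues in $(-1,0]$, see
\cite{De}.

For $c\in\Sigma'=\Sigma\setminus\{0,\infty\}$, put $\tau=t/c-1$.  Lift
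$\xi$ to the vector field $\tilde\xi$ with $\tilde\xi\tau=0$.  The
operators $\nabla_{\tilde\xi}$ make the fiber $\overline\cE|_c$ a
connection over $K$.  This is the connection on nearby cycles, and it
is of geometric origin.  Indeed, after a finite extension of $K$ and
extraction of a root of $\tau$, the family has a semistable model.
The weight spectral sequence \cite{SZ} then computes the nearby cycles
from the cohomology of the strata of the special fiber.

Write $t^s$ and $c^s$ for the rank one connections $d+s\,d\log t$ and
$d+s\,d\log c$.

\begin{lem}\label{lem:curve}
We have $H^0(B,\cE\otimes t^s)=0$.  The connection
$H^1(B,\cE\otimes t^s)\otimes K((\e))$ is a direct sum of connections
$N_c$, for $c\in\Sigma'$.  Each $N_c$ has a lattice $\Lambda_c$ stable
under the operators $\nabla_\xi-\e^{-1}\xi(c)/c$, and these operators
induce the connection $\overline\cE|_c$ on $\Lambda_c/\e\Lambda_c$.
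\end{lem}

\begin{proof}
Consider the complex of sheaves on $\bP^1$
\[
C:\quad\overline\cE[\e]\xrightarrow{\ \e\nabla+dt/t\ }
\overline\cE[\e]\otimes\Omega^1_{\bP^1/K}(\log\Sigma).
\]
Its hypercohomology groups are finitely generated over $K[\e]$.  No
residue of $\overline\cE\otimes t^s$ has a positive integer as an
eigenvalue.  By Deligne's comparison theorem \cite[II]{De}, it follows
that $H^i(C)\otimes K(\e)=H^i(B,\cE\otimes t^s)$.

As a section of $\Omega^1(\log\Sigma)$, the form $dt/t$ has simple
zeros at the points of $\Sigma'$ and no others.  So the differential
of $C/\e C$ is injective, with cokernel
$\bigoplus_{c\in\Sigma'}\overline\cE|_c$.  By induction on $n$, the
differential of $C/\e^nC$ is injective, its cokernel is supported on
$\Sigma'$, and the stalk $\Lambda_{c,n}$ of this cokernel at $c$ is
free over $K[\e]/\e^n$ with reduction $\overline\cE|_c$.  Passing to
the limit gives
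\[
H^0(C)\otimes K[[\e]]=0,\qquad
H^1(C)\otimes K[[\e]]=\bigoplus_{c\in\Sigma'}\Lambda_c,\qquad
\Lambda_c=\varprojlim_n\Lambda_{c,n}.
\]

The operator $\e\nabla_\xi$ comes from the connecting homomorphism of
the logarithmic complex over $k$ with differential $\e\nabla+dt/t$.
It is therefore defined modulo each $\e^n$, and it commutes with
restriction to stalks.  On the stalk at $c$, it may be computed with
the lift $\tilde\xi$.  Since $\tilde\xi(t)/t=\xi(c)/c$, it is given by
\[
e\otimes\frac{d\tau}\tau\longmapsto
\Bigl(\e\nabla_{\tilde\xi}\,e+\frac{\xi(c)}c\,e\Bigr)\otimes
\frac{d\tau}\tau.
\]
The operator $\nabla_{\tilde\xi}$ commutes with the differential
$\e\nabla+d\tau/(1+\tau)$ of $C$, so it acts on $\Lambda_c$.  Its
reduction modulo $\e$ is the connection on $\overline\cE|_c$.
\end{proof}

\begin{thm}\label{thm:converse}
Let $V$ be an irreducible connection over $K$.  If $V((\e))$ is a
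subquotient of $H(\A,s\bmu)\otimes K((\e))$ for an arrangement $\A$
and integer weights $\bmu$, then $V$ is of geometric origin.
\end{thm}

\begin{proof}
Let $\Phi=\prod f_i^{\mu_i}$.  If $\bmu=0$, then
$H(\A,s\bmu)=H^\ell(\sfM)\otimes K(s)$, and Lemma \ref{lem:lattice}
applies.  Otherwise $\Phi$ is not constant.  We may replace $K$ by a
finite extension and treat each constituent of $V$ separately.  So we
may choose $\Sigma$ as above such that $\sfM'=\Phi^{-1}(B)\to B$ is
smooth and has a relative normal crossing compactification.  There is
an exact sequence
\[
0\longrightarrow\cO(\sfM)\longrightarrow\cO(\sfM')\longrightarrow
\bigoplus_{c\in\Sigma'}Q_c\longrightarrow0,
\qquad Q_c=\cO(\sfM)\bigl[(\Phi-c)^{-1}\bigr]\big/\cO(\sfM).
\]
Take de Rham cohomology twisted by $\Phi^s$, and extend scalars to
$K((\e))$.  Since $V((\e))$ is irreducible, it is a subquotient of the
twisted cohomology of $\sfM'$ or of some $Q_c$.

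In the first case, use the Leray spectral sequence of $\sfM'\to B$.
Its terms are the groups $H^i(B,\cE\otimes t^s)$ of Lemma
\ref{lem:curve}.  Thus $V((\e))$ is a subquotient of some $N_c$.  By
Lemma \ref{lem:lattice}, $V$ is a subquotient of $\overline\cE|_c$,
which is of geometric origin.

In the second case, note that $\Phi/c-1$ acts locally nilpotently on
$Q_c$.  So the binomial series for $(\Phi/c)^s$ is an automorphism of
$Q_c\otimes K(s)$.  It identifies the twisted cohomology of $Q_c$ with
$E\otimes c^s$, where $E$ is the untwisted cohomology.  By Lemma
\ref{lem:lattice}, $V$ is a subquotient of $E$.  The untwisted long
exact sequence places $E$ between cohomology groups of the smooth
varieties $\sfM'$ and $\sfM$, so $E$ is of geometric origin.
\end{proof}

Theorems \ref{thm:formal}, \ref{thm:padic}, and \ref{thm:converse}
together prove the first theorem of the introduction.

\section{Milnor Fibers}\label{sec:milnor}

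Let $\kappa$ be a perfect field of odd characteristic $p$.  Let $\cO$
be obtained from the ring of Witt vectors of $\kappa$ by adjoining a
primitive $p$-th root of unity $\zeta$.  Let $E$ be its fraction field
and $\pi=\zeta-1$ its uniformizer.  A Galois representation of
$\kappa$ is viewed as an unramified representation of $E$.  In this
section, cohomology is geometric \'etale cohomology with coefficients
in $\overline\Q_\nu$, where $\nu\neq p$.

\begin{thm}\label{thm:milnor}
Let $V$ be an irreducible subquotient of the cohomology of a smooth
variety over $\kappa$.  Then there is a product $Q$ of linear forms in
general position on $\bA^{\ell+1}$ over $E$, for some $\ell$, such
that a Tate twist of $V$ is a subquotient of $H^\ell(\sfF)$, where
$\sfF=\{Q=1\}$ is the Milnor fiber.
\end{thm}

\begin{proof}
By Lemma \ref{lem:middle} and Proposition \ref{prop:recip}, $V$ occurs
in the image of $H^d_c(X)\to H^d(X)$, where $X$ has a reciprocal
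presentation over $\kappa$.  Let $W$ and $\ell=m+r$ be as in
\eqref{eq:W}.

\subsubsection*{Step 1}
Let $\cU_0$ be the cover $z^p-z=W$ of $T\times\bA^r$.  We claim that
$V$ occurs in the image of $H^\ell_c(\cU_0)\to H^\ell(\cU_0)$.

A nontrivial character of the covering group selects, as a direct
summand, the cohomology of the Artin-Schreier sheaf
$\mathcal L=\mathcal L_\psi(W)$.  Let $q:T\times\bA^r\to T$ be the
projection.  Since $W$ is linear in $v$, the complex $Rq_!\mathcal L$
is the constant sheaf $\overline\Q_\nu(-r)[-2r]$ on $X$, extended by
zero.  The map $Rq_!\mathcal L\to Rq_*\mathcal L$ is an isomorphism.
Away from $X$, both sides vanish, the second by duality.  Near $X$,
the map $g$ is smooth, so smooth base change reduces us to the
function $\sum g_av_a$ on $\bA^r\times\bA^r$.  There the assertion is
that the Fourier transforms with and without supports agree \cite{KL}.
As $\ell-2r=d$, the summand in question is the map
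$H^d_c(X)(-r)\to H^d(X)(-r)$.  This proves the claim.

\subsubsection*{Step 2}
Lift the $h_j$ and $a_j$ to $\cO$, and homogenize them with a variable
$x_0$.  For each $j$, take the form $h_j+\pi^pa_j$ and $p-1$ copies of
$h_j$.  Add to each of these $pN$ forms a linear form divisible by
$\pi^{p+1}$.  Since $\pi^{p+1}\cO$ is infinite, this can be done so
that the resulting forms are in general position over $E$.  Let $Q$ be
their product, and let $h=\prod h_j$.  On the open subscheme
$\{x_0h\neq0\}$ of $\bP^\ell_\cO$, we have
\[
Q/h^p=1+\pi^pG,\qquad\text{where } G\equiv W\pmod\pi.
\]
Define $\cU$ over this subscheme by
\[
\pi^{-p}\bigl((1+\pi z)^p-1\bigr)=G,\qquad 1+\pi z\neq0.
\]
Because $p/\pi^{p-1}\equiv-1\pmod\pi$, the left side of the equation
is a polynomial over $\cO$ which reduces to $z^p-z$.  Its derivative
$p\pi^{1-p}(1+\pi z)^{p-1}$ is a unit on $\cU$.  Hence $\cU$ is smooth
over $\cO$, with special fiber $\cU_0$.

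Let $Z$ be the quotient of $\sfF$ by the scalar action of the $N$-th
roots of unity.  It is a cyclic cover of degree $p$ of the projective
complement, and $H^\ell(Z)$ embeds in $H^\ell(\sfF)$.  The rational
function $y=1/h$ on $\sfF$ descends to $Z$ and satisfies $y^p=Q/h^p$.
So $y=1+\pi z$ identifies the generic fiber $\cU_E$ with the open
subset $\{x_0h\neq0\}$ of $Z$.

\subsubsection*{Step 3}
Let $\jmath:\cU\to\overline\cU$ be an open immersion into a proper
$\cO$-scheme.  Since $\cU$ is smooth, the nearby cycles
$R\Psi\overline\Q_\nu$ form the constant sheaf on $\cU_0$.  The base
change maps of \cite[XIII]{SGA} give
\[
\jmath_!\overline\Q_\nu\longrightarrow
R\Psi\,\jmath_!\overline\Q_\nu\longrightarrow
R\Psi\,R\jmath_*\overline\Q_\nu\longrightarrow
R\jmath_*\overline\Q_\nu
\]
on the special fiber of $\overline\cU$.  The composite is the identity
over $\cU_0$, so it is the canonical map.  By proper base change, the
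map of Step 1 has a Galois equivariant factorization
\[
H^\ell_c(\cU_0)\to H^\ell_c(\cU_E)\to H^\ell(Z)\to H^\ell(\cU_E)\to
H^\ell(\cU_0).
\]
Its image is therefore a subquotient of $H^\ell(Z)$, and hence of
$H^\ell(\sfF)$.
\end{proof}

\begin{rem}
If $\kappa$ is finite, all choices can be made algebraic over $\Q$.
Thus every Frobenius eigenvalue of every smooth variety over $\kappa$
appears, up to a power of $|\kappa|$, in the Milnor fiber of a general
position arrangement over a number field, at a place above $p$.  By
contrast, the Betti numbers of these Milnor fibers are given by simple
formulas in the dimension and the number of hyperplanes \cite{OR}.
\end{rem}

\section{Examples}\label{sec:ex}

Propositions \ref{prop:I} and \ref{prop:converge} apply to any
reciprocal presentation.  Many varieties have presentations much
smaller than \eqref{eq:g}.

\subsection{Algebraic functions}
Let $P\in K[x]$ be monic and separable of degree $n$.  Choose distinct
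$z_1,\dots,z_n\in k$ which are not roots of $P$.  The partial fraction
expansion
\[
g=\frac{P(x)}{\prod_j(x-z_j)}=1+\sum_{j=1}^n\frac{c_j}{x-z_j}
\]
is a reciprocal presentation of the set of roots.  Here
\[
\Phi=(1+w)\prod_{j=1}^n\frac{x-z_j+c_jw}{x-z_j}
\]
defines an arrangement of $2n+1$ lines in the plane.  Over $K((1/s))$,
its Gauss-Manin connection maps onto $H^0(X)=K[x]/(P)$.  So line
arrangements already account for all irreducible connections with
finite monodromy.

\subsection{A Calabi-Yau family}
Let $K=\Q(\tau)$ and $x_0=1-x_1-\dots-x_m$.  The equation
\[
g=\frac1{x_0}+\dots+\frac1{x_m}-\tau=0
\]
is a reciprocal presentation, by generic smoothness.  It defines the
hypersurface $(\sum x_i)(\sum1/x_i)=\tau$ in the $m$-dimensional
torus, an open Calabi-Yau variety of dimension $m-1$.  The arrangement
consists of the $2m+3$ hyperplanes in $\bA^{m+1}$ which appear in
\[
\Phi=(1-\tau w)\prod_{i=0}^m\frac{x_i+w}{x_i}.
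\]
We have
$U=1-\tfrac12\e v^2\bigl(\tau^2+\sum x_i^{-2}\bigr)+\cdots$, so
\[
I(1)=\res\frac1g-\e\,\res\frac{\tau^2+\sum_ix_i^{-2}}{g^3}+\cdots.
\]
For $m=2$, the curve $X$ is a smooth plane cubic with six points
removed.  The second order Picard-Fuchs equation of this pencil of
cubics is therefore, for all large $p$, a $p$-adic subquotient of the
Gauss-Manin connection of seven planes in $\bA^3$ with weights
$\pm1/p$.  Only one of the seven planes moves with $\tau$.

\begin{thebibliography}{99}

\bibitem{AKR} T.~Abbott, K.~Kedlaya, D.~Roe, {\em Bounding Picard
numbers of surfaces using $p$-adic cohomology}, in: Arithmetics,
Geometry, and Coding Theory, S\'emin. Congr., vol.~21, Soc. Math.
France, 2010, 125--159.

\bibitem{AS} A.~Adolphson, S.~Sperber, {\em Dwork cohomology, de Rham
cohomology, and hypergeometric functions}, Amer. J. Math.
\textbf{122} (2000), 319--348.

\bibitem{AK} K.~Aomoto, M.~Kita, {\em Theory of Hypergeometric
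Functions}, Springer, Tokyo, 2011.

\bibitem{CDFV} D.~Cohen, G.~Denham, M.~Falk, A.~Varchenko, {\em
Critical points and resonance of hyperplane arrangements}, Canad. J.
Math. \textbf{63} (2011), 1038--1057.

\bibitem{CO} D.~Cohen, P.~Orlik, {\em Gauss-Manin connections for
arrangements, III. Formal connections}, Trans. Amer. Math. Soc.
\textbf{357} (2005), 3031--3050; \texttt{math/0307210}.

\bibitem{CM} R.~Coleman, W.~McCallum, {\em Stable reduction of Fermat
curves and Jacobi sum Hecke characters}, J. Reine Angew. Math.
\textbf{385} (1988), 41--101.

\bibitem{dJ} A.~J.~de Jong, {\em Smoothness, semi-stability and
alterations}, Publ. Math. IH\'ES \textbf{83} (1996), 51--93.

\bibitem{De} P.~Deligne, {\em \'Equations Diff\'erentielles \`a Points
Singuliers R\'eguliers}, Lect. Notes in Math., vol.~163, Springer,
1970.

\bibitem{SGA} P.~Deligne, N.~Katz, {\em Groupes de Monodromie en
G\'eom\'etrie Alg\'ebrique} (SGA 7 II), Lect. Notes in Math.,
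vol.~340, Springer, 1973.

\bibitem{DMSS} A.~Dimca, F.~Maaref, C.~Sabbah, M.~Saito, {\em Dwork
cohomology and algebraic $\mathcal D$-modules}, Math. Ann.
\textbf{318} (2000), 107--125.

\bibitem{ESV} H.~Esnault, V.~Schechtman, E.~Viehweg, {\em Cohomology
of local systems on the complement of hyperplanes}, Invent. Math.
\textbf{109} (1992), 557--561; Erratum, \textbf{112} (1993), 447.

\bibitem{FLQ} J.~Fres\'an, Y.~H.~J.~Lam, Y.~Qin, {\em On Siegel's
problem and Dwork's conjecture for $G$-functions}, preprint, 2025.

\bibitem{K1} N.~Katz, {\em Nilpotent connections and the monodromy
theorem: applications of a result of Turrittin}, Publ. Math. IH\'ES
\textbf{39} (1970), 175--232.

\bibitem{K2} \bysame, {\em Rigid Local Systems}, Ann. of Math. Stud.,
vol.~139, Princeton Univ. Press, 1996.

\bibitem{KL} N.~Katz, G.~Laumon, {\em Transformation de Fourier et
majoration de sommes exponentielles}, Publ. Math. IH\'ES \textbf{62}
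(1985), 145--202.

\bibitem{KHT} H.~Kimura, Y.~Haraoka, K.~Takano, {\em On confluences of
the general hypergeometric systems}, Proc. Japan Acad. Ser. A
\textbf{69} (1993), 99--104.

\bibitem{Kr} D.~Krammer, {\em An example of an arithmetic Fuchsian
group}, J. Reine Angew. Math. \textbf{473} (1996), 69--85.

\bibitem{Ku} M.~Kumar, {\em On the power of border of depth-3
arithmetic circuits}, ACM Trans. Comput. Theory \textbf{12} (2020),
Art.~5.

\bibitem{Mn} N.~Mn\"ev, {\em The universality theorems on the
classification problem of configuration varieties and convex polytopes
varieties}, Lect. Notes in Math., vol.~1346, Springer, 1988, 527--543.

\bibitem{OR} P.~Orlik, R.~Randell, {\em The Milnor fiber of a generic
arrangement}, Ark. Mat. \textbf{31} (1993), 71--81.

\bibitem{OT} P.~Orlik, H.~Terao, {\em Arrangements and Hypergeometric
Integrals}, MSJ Mem., vol.~9, Math. Soc. Japan, 2001.

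\bibitem{RV} N.~Reshetikhin, A.~Varchenko, {\em Quasiclassical
asymptotics of solutions to the KZ equations}, in: Geometry, Topology,
and Physics for Raoul Bott, Int. Press, 1995, 293--322.

\bibitem{SS} C.~Sabbah, M.~Saito, {\em Kontsevich's conjecture on an
algebraic formula for vanishing cycles of local systems}, Algebr.
Geom. \textbf{1} (2014), 107--130.

\bibitem{STV} V.~Schechtman, H.~Terao, A.~Varchenko, {\em Local
systems over complements of hyperplanes and the Kac-Kazhdan conditions
for singular vectors}, J. Pure Appl. Algebra \textbf{100} (1995),
93--102.

\bibitem{SV} V.~Schechtman, A.~Varchenko, {\em Arrangements of
hyperplanes and Lie algebra homology}, Invent. Math. \textbf{106}
(1991), 139--194.

\bibitem{SOS} T.~Sekiguchi, F.~Oort, N.~Suwa, {\em On the deformation
of Artin-Schreier to Kummer}, Ann. Sci. \'Ecole Norm. Sup.
\textbf{22} (1989), 345--375.

\bibitem{SZ} J.~Steenbrink, S.~Zucker, {\em Variation of mixed Hodge
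structure, I}, Invent. Math. \textbf{80} (1985), 489--542.

\bibitem{T} H.~Terao, {\em Moduli space of combinatorially equivalent
arrangements of hyperplanes and logarithmic Gauss-Manin connections},
Topology Appl. \textbf{118} (2002), 255--274.

\end{thebibliography}

\end{document}
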